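\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\Var}{\operatorname{Var}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{xmpl}{Example}
\numberwithin{equation}{section}

\title[Sharp separation radii in inverse problems]{Sharp separation radii and the exact price of adaptation for signal detection in inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Signal detection in linear inverse problems is studied without any assumption on the decay of the singular numbers. For general source sets, and for a wider range of smoothness classes, the minimax separation radius is identified with the value of an explicit extremal problem. This holds up to constant factors when the sum of the two error levels stays away from one, and with asymptotic constant one if, in addition, one of the levels tends to zero. It is further shown that a family of classes can be tested simultaneously at prescribed radii if and only if a Kraft type inequality holds, again up to constant factors, which tend to one as the price of adaptation grows. This yields sharp adaptive constants for moderately and for severely ill-posed problems.
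\end{abstract}
\maketitle

\section{Introduction and motivation}

Signal detection asks whether noisy indirect measurements contain any signal at all. Let $T\colon H\to K$ be a linear operator between Hilbert spaces, and let the data be
\[
Y=Tf+\sigma\xi ,
\]
with Gaussian white noise $\xi$ and known $\sigma>0$. For a set $\cE\subset H$, which expresses smoothness, the problem is to test
\[
H_0\colon f=0\qquad\text{against}\qquad H_1\colon f\in\cE,\ \|f\|\ge\rho .
\]
Fix $\alpha,\beta\in(0,1)$ and write $x_\alpha=\log(1/\alpha)$, $x_\beta=\log(1/\beta)$. Given a family of sets $\cE_i$, we call radii $(\rho_i)$ \emph{attainable} if one level-$\alpha$ test $\Phi$ satisfies $P_f(\Phi=0)\le\beta$ whenever $f\in\cE_i$ and $\|f\|\ge\rho_i$ for some $i$. For a single set, the infimum of the attainable radii is the \emph{minimax separation radius} $\rho(\alpha,\beta,\cE)$.

Marteau and Math\'e \cite{MM} considered the source sets
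\[
\cE_\varphi=\{\varphi(T^*T)w:\ \|w\|\le1\},
\]
where $\varphi$ is an index function, that is, continuous and non-decreasing with $\varphi(0)=0$. Their main result \cite[Thm.~3.1]{MM} assumes that $T$ is Hilbert--Schmidt and that the regularization in use has qualification $\varphi$. It bounds the radius by a multiple of $\varphi(\tau_*)$, where
\begin{equation}\label{eq:MM}
\varphi^2(\tau_*)=\sigma^2\sqrt{\mathcal N(\tau_*)}/\tau_*,\qquad \mathcal N(\tau)=\operatorname{tr}[(T^*T+\tau)^{-1}T^*T].
\end{equation}
They also construct a test which adapts to $\varphi$ at a $\log\log$ price.

Order bounds for ellipsoids and fixed levels are given in \cite{LLM,SJ}. The dependence on both levels was recently found by Kim \cite{Kim}, up to constants, for Sobolev balls in the direct problem. Sharp constants are known mainly where the optimal statistic is asymptotically normal, see Ermakov \cite{Er90,Er08} and, for inverse problems, Ingster, Sapatinas and Suslina \cite{ISS}. The latter paper also has the sharp radius for Sobolev classes in severely ill-posed problems. That adaptation has a price was discovered by Spokoiny \cite{Sp}. For inverse problems its order has been determined for particular scales of operators and classes \cite{ISS,SJ}. Sharp adaptive results for the direct problem are in \cite[Ch.~7]{IS} and \cite{JiN}.

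Our aim is a single answer for all operators and all families of classes. We introduce a benchmark radius $r_\cE(a,b)$. In the simplest case it reads
\begin{equation}\label{eq:b0}
r_\cE(a,0)=\sup\Big\{\|f\|:\ f\in\cE,\ \sum_j\big(v_j-\log(1+v_j)\big)\le2a\Big\},
\end{equation}
where $v_j$ is the squared $j$-th singular coefficient of $Tf/\sigma$. Provided that $\alpha+\beta$ stays away from one, Theorem~\ref{thm:single} shows that $\rho(\alpha,\beta,\cE)\asymp r_\cE(x_\alpha,x_\beta)$ and that
\[
\rho(\alpha,\beta,\cE)=(1+o(1))\,r_\cE(x_\alpha,x_\beta)\qquad\text{as }\alpha\beta\to0,
\]
uniformly in $T$, $\cE$ and $\sigma$. Our main result, Theorem~\ref{thm:main}, shows with the same precision that the radii $\rho_i=r_{\cE_i}(a_i,x_\beta)$ are attainable exactly when
\[
\sum_{k\in\mathbb Z}\sup\{e^{-a_i}:\ 2^k\le\rho_i<2^{k+1}\}\le\alpha .
\]
Thus one pays for the number of dyadic scales occupied by the radii, however many classes share a scale.

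Several ingredients are borrowed. Choosing a quadratic test by a convex Chernoff bound is an idea of Juditsky and Nemirovski \cite{JN}, and unequal Bonferroni weights appear in \cite{BHL}. Gaussian priors are used in \cite{Er90}, the change to an intermediate measure is classical for error exponents \cite{Bl}, and averaging over disjoint frequency bands comes from \cite{Sp}.

Section~\ref{sec:test} constructs the tests, and Section~\ref{sec:radius} determines the radius for one class. Section~\ref{sec:modulus} relates it to the modulus of continuity of the inverse problem. Adaptation is treated in Section~\ref{sec:adapt}. Three analytic lemmas are proved in the appendix.

\section{Construction and calibration of quadratic tests}\label{sec:test}

\subsection{Notation and assumptions}
\begin{ass}
There are an orthonormal basis $(u_j)_{j\ge1}$ of $H$, an orthonormal system $(\tilde u_j)$ in $K$ and numbers $s_1\ge s_2\ge\dots>0$ with $Tu_j=s_j\tilde u_j$.
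\end{ass}
This covers the identity, and every compact operator of infinite rank once its kernel is factored out. When source sets occur, $T$ is understood to be compact. Put $f_j=\langle f,u_j\rangle$ and
\[
c_j=\sigma^2/s_j^2,\qquad V_D=\Big(\sum_{j\le D}c_j^2\Big)^{1/2},\qquad v_j(f)=f_j^2/c_j .
\]
Then $V_0=0$ and $V_D\to\infty$. The variables $y_j=\langle Y,\tilde u_j\rangle/\sigma$ are sufficient. They are independent and normal, with variance one and squared means $v_j(f)$. Tests may be randomized.

For $\lambda\in(0,1)$ and $z\in[0,1)$ let
\[
\psi_\lambda(z)=\frac{\lambda^{-1}\log(1-\lambda z)-\log(1-z)}{1-\lambda}
=\sum_{n\ge2}\frac{z^n}{n}\,(1+\lambda+\dots+\lambda^{n-2}).
\]
The series also defines $\psi_0$. It shows that $\psi_\lambda$ increases with $\lambda$ and that
\begin{equation}\label{eq:psi}
\frac{z^2}2\le\psi_0(z)\le\psi_\lambda(z)\le\frac{\psi_0(z)}{1-\lambda},\qquad
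\psi_{1/2}(z)\le z^2\ \text{ for } z\le\tfrac12 .
\end{equation}

\begin{de}[detection norm]
Let $a,b\ge0$ and $x=a+b>0$. For a non-negative sequence $v\in\ell^1$ put
\[
|v|_{a,b}=\sup_{\lambda,z}\frac{\sum_jz_jv_j}{\Gamma_{a,b}(\lambda,z)},\qquad
\Gamma_{a,b}(\lambda,z)=\frac{2a}{1-\lambda}+\frac{2b}{\lambda}+\sum_j\psi_\lambda(z_j),
\]
where $\lambda\in(0,1)$ and $z$ runs through the finitely supported sequences in $[0,1)$.
\end{de}
This functional is homogeneous, subadditive and non-decreasing in $v$, and non-increasing in $a$ and $b$.

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item[(i)] $|v|_{a,b}\le\dfrac{\|v\|_1}{2(\sqrt a+\sqrt b)^2}$ and $|v|_{a,b}\le\dfrac{\|v\|_2}{2(\sqrt a+\sqrt b)}$.
\item[(ii)] For non-negative $d\in\ell^2$,
\[
\sum_jd_jv_j\le\max\{4\sqrt x\,\|d\|_2,\,16x\|d\|_\infty\}\,|v|_{a,b}.
\]
If $x\ge1$, this is at most $16x\|d\|_2|v|_{a,b}$.
\item[(iii)] $|v|_{a,b}\le(1+4t)\,|v|_{a+t^2x,\,b+t^2x}$ for $0<t\le1/2$.
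\end{enumerate}
\end{lemma}

\subsection{The test and its two errors}
Given $\lambda\in(0,1)$ and $z\in\ell^2$ with entries in $[0,1)$, put
\begin{equation}\label{eq:test}
w_j=\frac{(1-\lambda)z_j}{1-\lambda z_j},\qquad
L=\frac12\sum_j\big(w_jy_j^2+\log(1-w_j)\big),\qquad \Phi=\mathbf 1_{\{L\ge a\}} .
\end{equation}
The series converges almost surely. If $z$ is finitely supported, then $\Phi$ compares $\|RY\|^2$ with a threshold for an operator $R$ of finite rank, so it is of the type studied in \cite{MM}.

\begin{lemma}\label{lem:chernoff}
The test \eqref{eq:test} has level $e^{-a}$. If $\sum_jz_jv_j(f)\ge\Gamma_{a,b}(\lambda,z)$, then $P_f(\Phi=0)\le e^{-b}$.
\end{lemma}
\begin{proof}
Let $z$ be finitely supported and $s=\lambda/(1-\lambda)$. We have $\E_0e^L=1$. Since $1+sw_j=(1-\lambda z_j)^{-1}$ and $1-w_j=(1-z_j)/(1-\lambda z_j)$, we also have
\begin{align*}
\E_fe^{-sL}&=\prod_j\frac{(1-w_j)^{-s/2}}{(1+sw_j)^{1/2}}\exp\Big(-\frac{sw_jv_j}{2(1+sw_j)}\Big)\\
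&=\exp\Big(-\frac\lambda2\sum_j\big(z_jv_j-\psi_\lambda(z_j)\big)\Big).
\end{align*}
For general $z$ both identities hold with ``$\le$'', by Fatou's lemma. Under the stated condition the last expression is at most $e^{-sa-b}$. Markov's inequality gives both claims.
\end{proof}

On a convex set, one choice of weights serves all alternatives.

\begin{lemma}\label{lem:convex}
Let $\mathcal V\subset\ell^1$ be a compact convex set of non-negative sequences, with $|v|_{a,b}>1$ for all $v\in\mathcal V$. Then there are $\lambda$ and a finitely supported $z$ such that $\sum_jz_jv_j\ge\Gamma_{a,b}(\lambda,z)$ for all $v\in\mathcal V$.
\end{lemma}

\section{Determining the minimax separation radius}\label{sec:radius}

Write $\tail_D(f)=\sum_{j>D}f_j^2$ for $D\ge0$.

\begin{de}[smoothness class]
A non-empty set $\cE\subset H$ is a \emph{smoothness class} if it contains, along with $f$, every $g$ such that $\tail_D(g)\le\tail_D(f)$ for all $D\ge0$. Its \emph{benchmark radius} is
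\[
r_\cE(a,b)=\sup\{\|f\|:\ f\in\cE,\ |v(f)|_{a,b}\le1\}.
\]
\end{de}
So one may change signs, shrink coefficients, or move energy to lower indices without leaving $\cE$. Source sets are smoothness classes, by summation by parts. So are sets defined by bounds on the tails, and arbitrary unions of smoothness classes.

If $b=0$, letting $\lambda\to0$ is optimal, and $\sup_z(zv-\psi_0(z))=v-\log(1+v)$ gives \eqref{eq:b0}. The radius increases with $a$ and $b$. Lemma~\ref{lem:norm}(iii) yields
\begin{equation}\label{eq:cont}
r_\cE^2(a+t^2x,b+t^2x)\le(1+4t)\,r_\cE^2(a,b),\qquad 0<t\le1/2 .
\end{equation}
Iterating this with $t=1/2$, we find for each $u>0$ a constant $C_u$ such that
\begin{equation}\label{eq:shift}
r_\cE(a+u,b)\le C_u\,r_\cE(a,b)\qquad\text{whenever }a+b\ge1 .
\end{equation}

For source sets the order of the benchmark radius is explicit.

\begin{lemma}\label{lem:order}
Let $R_D=\max\{\sqrt x\,V_D,\,xc_D\}$ and $\bar r^2=\max_{D\ge1}\min\{\varphi^2(s_D^2),R_D\}$. Then $\bar r^2\le r^2_{\cE_\varphi}(a,b)\le17\,\bar r^2$.
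\end{lemma}
\begin{proof}
By Lemma~\ref{lem:norm}(i), the sequences $2\sqrt x\,(c_j\mathbf 1_{j\le D})_j/V_D$ and $2x(\mathbf 1_{j=D})_j$ have detection norm at most one. The corresponding signals have squared norms $2\sqrt xV_D$ and $2xc_D$. They lie in $\cE_\varphi$ once they are shrunk to norm at most $\varphi(s_D^2)$. This gives the first bound.

For the second, let $D$ be the last index with $R_D\le\varphi^2(s_D^2)$, or $D=0$ and $R_0=0$ if there is none. If $f\in\cE_\varphi$ and $|v(f)|_{a,b}\le1$, then Lemma~\ref{lem:norm}(ii) gives $\|f\|^2\le16R_D+\varphi^2(s_{D+1}^2)\le17\bar r^2$.
\end{proof}

\subsection{Linear regularization}
We first note that the bound of \cite{MM} needs neither qualification nor a Hilbert--Schmidt operator.

\begin{proposition}\label{pro:reg}
Let $R=g_\tau(T^*T)T^*$ be such that the eigenvalues $d_j=s_j^2g_\tau^2(s_j^2)$ of $R^*R$ are square summable. Let $\eta\ge0$ be such that $|tg_\tau(t)|\ge1/2$ whenever $\varphi(t)>\eta$, and put $x=x_\alpha+x_\beta$. Then a level-$\alpha$ test which rejects for large $\sum_jd_j(y_j^2-1)$ has second kind error at most $\beta$ at all $f\in\cE_\varphi$ with
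\[
\|f\|^2\ge\eta^2+\sigma^2\max\{32\sqrt x\,\|d\|_2,\,128x\|d\|_\infty\}.
\]
\end{proposition}
\begin{proof}
We may assume $d\neq0$. Take $\mu=\min\{\sqrt x/\|d\|_2,\,1/(4\|d\|_\infty)\}$, $\lambda=1/2$ and $z_j=2\mu d_j/(1+\mu d_j)$. Then $w=\mu d$ in \eqref{eq:test}, and $w_j\le z_j\le2w_j\le1/2$. Hence $\Gamma_{x_\alpha,x_\beta}(\lambda,z)\le8x$ by \eqref{eq:psi}. On the other hand,
\[
\sum_jz_jv_j(f)\ge\frac{\mu\|RTf\|^2}{\sigma^2}\ge\frac{\mu(\|f\|^2-\eta^2)}{4\sigma^2}\ge8x .
\]
Now apply Lemma~\ref{lem:chernoff}.
\end{proof}

\begin{remark}
If $|1-tg_\tau(t)|\varphi(t)\le\gamma\varphi(\tau)$, which is qualification $\varphi$, one may take $\eta=2\gamma\varphi(\tau)$. Since $\|d\|_2^2\le\|d\|_1\|d\|_\infty$, this recovers \cite[Thm.~3.1]{MM} up to constants. For Tikhonov regularization $\eta=\varphi(\tau)$ works for every $\varphi$, and $\sum s_j^4<\infty$ suffices. The absence of saturation was observed for kernel tests in \cite{HSL}.
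\end{remark}

\subsection{One test for a whole scale}
Let $I_k=[2^k,2^{k+1})$, $k\in\mathbb Z$. The next test does not depend on the class.

\begin{proposition}\label{pro:upper}
For $\eps\in(0,1)$ there is $x_0(\eps)$ with the following property. If $x=a+b\ge x_0$ and $k\in\mathbb Z$, then one test of level $e^{-a}$ has second kind error at most $e^{-b}$ on
\[
\{f\in\cE:\ \|f\|\ge(1+\eps)\rho\}
\]
for all smoothness classes $\cE$ and all $\rho\in I_k$ with $\rho\ge r_\cE(a,b)$.
\end{proposition}
\begin{proof}
Put $\delta=\eps/4$, $a^+=a+\delta^2x$, $\Delta=\delta4^k/(32x)$ and $n=\lceil(32x/\delta)^2\rceil$. Define the grid
\[
D_l=\max\{D\ge0:\ V_D^2\le l\Delta^2\},\qquad l=1,\dots,n .
\]
Then $V_{D_n+1}>4^k$. For a non-decreasing sequence $m=(m_1,\dots,m_n)$ of integers in $[0,16/\delta]$ let
\[
\mathcal C_m=\Big\{g\in H:\ \sum_{j\le D_l}g_j^2\ge m_l\,\delta4^k\ \text{ for all }l\Big\}.
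\]
Call $m$ \emph{good} if $|v(g)|_{a^+,b}>1$ for all $g\in\mathcal C_m$.

\emph{The test.} Let $m$ be good. The sequences $v(g)$, for $g\in\mathcal C_m$ supported in $[1,D_n]$ with $\|g\|^2\le16\cdot4^k$, form a compact convex set. For every $g\in\mathcal C_m$, the sequence $v(g)$ dominates a member of this set coordinatewise. So Lemmas~\ref{lem:convex} and~\ref{lem:chernoff} provide a test of level $e^{-a^+}$ with second kind error at most $e^{-b}$ on $\mathcal C_m$. We reject if one of these tests does. There are at most $(n+1)^{16/\delta}$ sequences $m$. This is at most $e^{\delta^2x}$ for large $x$, so the level is at most $e^{-a}$.

\emph{Its power.} Let $\cE$ and $\rho$ be as stated, and let $f\in\cE$ satisfy $\|f\|^2\ge\bar F:=(1+\eps)^2\rho^2$. Note that $\bar F\le16\cdot4^k$. Put
\[
F(D)=\min\Big\{\sum_{j\le D}f_j^2,\ \bar F\Big\},\qquad m_l=\lfloor F(D_l)/(\delta4^k)\rfloor .
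\]
Then $f\in\mathcal C_m$, and it remains to show that $m$ is good. Suppose that some $g\in\mathcal C_m$ has $|v(g)|_{a^+,b}\le1$.

For $1\le D\le D_n$ and $l=\lceil V_D^2/\Delta^2\rceil$ we have $D\le D_l$ and $V_{D_l}^2-V_D^2\le\Delta^2$. Lemma~\ref{lem:norm}(ii) gives $\sum_{D<j\le D_l}g_j^2\le32x\Delta=\delta4^k$. Therefore
\begin{equation}\label{eq:partial}
\sum_{j\le D}g_j^2\ge F(D)-2\delta4^k
\end{equation}
for $D\le D_n$. Now add $\bar Fc_j^2/V_{D_n+1}^2$ to $g_j^2$ for each $j\le D_n+1$. The new signal has energy at least $\bar F$ in the first $D_n+1$ coordinates, so it satisfies \eqref{eq:partial} for all $D$. We have added to $v(g)$ a sequence of $\ell^2$-norm $\bar F/V_{D_n+1}\le16$. By Lemma~\ref{lem:norm}(i) and (iii), the new signal has $|v|_{a,b}\le1+4\delta+8/\sqrt x\le1+5\delta$ for large $x$.

Remove energy from its highest indices until its squared norm is $\bar F-2\delta4^k$, and call the result $\hat g$. By \eqref{eq:partial},
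\[
\tail_D(\hat g)\le\bar F-F(D)\le\tail_D(f)\qquad\text{for all }D,
\]
so $\hat g\in\cE$. The signal $\hat g/\sqrt{1+5\delta}$ now shows that
\[
r_\cE^2(a,b)\ge\frac{(1+\eps)^2-2\delta}{1+5\delta}\,\rho^2>\rho^2,
\]
a contradiction.
\end{proof}

\subsection{Lower bounds}
Let $h(q)=q-1-\log q$. From $\log q\le2(\sqrt q-1)$ we get
\begin{equation}\label{eq:h}
h(q)\ge(\sqrt q-1)^2\ge\frac{(q-1)^2}{4\max\{1,q\}} .
\end{equation}
The following lemma is dual to Lemma~\ref{lem:chernoff}.

\begin{lemma}\label{lem:dual}
Let $v$ be finitely supported with $|v|_{a,b}\le1$, and let $\theta_j=\sqrt{v_j}$. There are $\eta_j\in[0,\theta_j]$ and $p_j\in(0,1]$ such that $q_j=\eta_j^2+p_j\ge1$ and
\[
\frac12\sum_jh(q_j)\le a,\qquad\frac12\sum_j\big((\theta_j-\eta_j)^2+h(p_j)\big)\le b .
\]
\end{lemma}

We use it to construct a law which lies between the null hypothesis and the alternative. In the rest of this subsection $\eps\in(0,1)$ is fixed and $\delta=\eps/11$. The symbols $o$ and $O$ refer to $x=a+b\to\infty$ and depend on $\eps$ only.

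\begin{lemma}\label{lem:Q}
Let $\cE$ be a smoothness class, let $\rho\in(0,\infty)$ satisfy $\rho\le r_\cE(a,b)$, and let $x$ be large. There is a law $Q$ of $y$ whose density $\Lambda$ with respect to $P_0$ depends only on the coordinates in
\[
W=\{j:\ \delta\rho^2/(32x)<V_j\le(1+x)\rho^2\},
\]
and which has the following properties.
\begin{enumerate}
\item[(a)] If $a\le\delta^2x$, then $Q=P_0$. Otherwise $Q(\log\Lambda>a-\delta^2x/2)=o(1)$.
\item[(b)] If $\Phi$ has second kind error at most $e^{-b}$ on $\{f\in\cE:\|f\|\ge(1-\eps)\rho\}$, then $Q(\Phi=0)\le e^{-b}+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: localization.} Put $a'=(a-\delta^2x)_+$ and $b'=(b-\delta^2x)_+$. Then $a'+b'\ge x/2$, and Lemma~\ref{lem:norm}(iii) with $t=\sqrt2\delta$ gives $|\cdot|_{a',b'}\le(1+6\delta)|\cdot|_{a,b}$.

Choose $f^0\in\cE$ with $\|f^0\|^2=(1-\delta)\rho^2$ and $|v(f^0)|_{a,b}\le1$. Let $D$ be the first index with $V_D>\rho^2$. We modify the squared coefficients four times, never increasing a tail.
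\begin{enumerate}
\item Move the energy beyond $D$ to the indices $j\le D$, in proportion to $c_j^2$. This adds to $v$ a sequence of $\ell^2$-norm at most one. Hence $|v|_{a,b}\le1+\delta$ for large $x$.
\item Remove energy $\delta\rho^2$ from the highest indices.
\item Delete the coefficients with $V_j\le\delta\rho^2/(32x)$. By Lemma~\ref{lem:norm}(ii) this loses energy at most $\delta\rho^2$.
\item Multiply all squared coefficients by $1-7\delta$.
\end{enumerate}
The result $f$, taken with $f_j\ge0$, satisfies $|v(f)|_{a',b'}\le1$ and
\begin{equation}\label{eq:loc}
(1-10\delta)\rho^2\le\|f\|^2\le\rho^2,\qquad \tail_l(f)\le(\tail_l(f^0)-\delta\rho^2)_+\ \text{ for all }l .
\end{equation}
It is supported in $W\cup\{D\}$. Write $v=v(f)$ and $\theta_j=\sqrt{v_j}$. If $D\notin W$, then $c_D\ge V_D-V_{D-1}>x\rho^2$, and so $v_D\le1/x$.

\emph{Step 2: the prior.} Call $j\in W$ \emph{heavy} if $v_j>\sqrt x$ or $f_j^2>\rho^2/\sqrt x$, and \emph{light} otherwise. Lemma~\ref{lem:norm}(ii), with $d$ an indicator, shows that at most $16\sqrt x$ indices have $v_j>\sqrt x$. So there are at most $17\sqrt x$ heavy indices.

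Let $\zeta_j$ be independent standard normal for light $j$, and $\zeta_j=1$ for all other $j$. Put $g_j=f_j\zeta_j$. By Kolmogorov's maximal inequality, the event
\[
G=\Big\{\max_l|\tail_l(g)-\tail_l(f)|\le\delta\rho^2\Big\}
\]
fails with probability at most $2\sum_{\rm light}f_j^4/(\delta\rho^2)^2\le2/(\delta^2\sqrt x)$. Note that $\tail_l(g)=0$ whenever $\tail_l(f)=0$. Thus \eqref{eq:loc} shows that on $G$ we have $g\in\cE$ and $\|g\|^2\ge(1-\eps)\rho^2$.

\emph{Step 3: two joint laws.} Apply Lemma~\ref{lem:dual} to $(v_j)_{j\in W}$ and $(a',b')$. Let $\xi_j$ be independent standard normal variables, independent of $\zeta$. Let $\mathbf P$ be the law of $(\zeta,y)$ when $y_j=\theta_j\zeta_j+\xi_j$ for all $j$. Let $\mathbf Q$ be its law when
\[
y_j=\eta_j\zeta_j+\sqrt{p_j}\,\xi_j\ \text{ for light }j,\qquad y_j=m_j+\xi_j\ \text{ for all other }j .
\]
Here $m_j=\eta_j$ if $j$ is heavy and $a'>0$, and $m_j=0$ in all other cases. Let $Q$ be the law of $y$ under $\mathbf Q$. Its density $\Lambda$ depends only on the coordinates in $W$.

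Under $\mathbf Q$, the variables $\log\Lambda$ and $\ell=\log(d\mathbf Q/d\mathbf P)$ have the means
\begin{align*}
A&=\frac12\sum_{\rm light}h(q_j)+\frac12\sum_{\rm other}m_j^2,\\
B&=\frac12\sum_{\rm light}\big((\theta_j-\eta_j)^2+h(p_j)\big)+\frac12\sum_{\rm other}(\theta_j-m_j)^2 .
\end{align*}
Suppose that $a'>0$. By \eqref{eq:h} we have $\eta_j\le\sqrt{h(q_j)}+1$. The Cauchy--Schwarz inequality and the bound on the number of heavy indices give $A\le a'+O(x^{3/4})$. Moreover $B\le b'+1/x$.

Suppose that $a'=0$, so that $b'>0$. Then all $q_j$ equal one, whence $Q=P_0$ and $\eta_j\le1$. Using $\theta_j\le(\theta_j-\eta_j)+1$ for the heavy indices, we get in the same way $B\le b'+O(x^{3/4})$. In both cases,
\begin{equation}\label{eq:B}
B\le1/x\qquad\text{or}\qquad B\le b-\delta^2x+O(x^{3/4}).
\end{equation}

\emph{Step 4: concentration.} For light $j$ we have $q_j\le2\sqrt x$ and $(\theta_j-\eta_j)^2\le\sqrt x$. With \eqref{eq:h} this gives
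\begin{align*}
\Var\log\Lambda&=\frac12\sum_{\rm light}(q_j-1)^2+\sum_{\rm other}m_j^2\le8\sqrt x\,A,\\
\Var\ell&=\sum_{\rm light}\Big(\frac{(\theta_j-\eta_j)^4}2+p_j(\theta_j-\eta_j)^2+\frac{(1-p_j)^2}2\Big)
+\sum_{\rm other}(\theta_j-m_j)^2\le4\sqrt x\,B .
\end{align*}
By Chebyshev's inequality, $\log\Lambda\le A+x^{1/3}\sqrt A$ and $\ell\le t:=B+x^{1/3}\sqrt B$ outside an event of $\mathbf Q$-probability $O(x^{-1/6})$. Since $A=O(x)$, this proves (a).

By \eqref{eq:B}, either $t=o(1)$ or $t\le b-\delta^2x/2$. In both cases $e^{t-b}\le e^{-b}+o(1)$. For $\Phi$ as in (b), Step~2 gives $\mathbf P(\{\Phi=0\}\cap G)\le e^{-b}$. Hence
\[
Q(\Phi=0)\le\mathbf Q(G^c)+\mathbf Q(\ell>t)+e^t\,\mathbf P(\{\Phi=0\}\cap G)\le e^{-b}+o(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:lower}
There is $x_0(\eps)$ with the following property. Let $\alpha+\beta\le1-\eps$, $a\ge1$ and $a+x_\beta\ge x_0$. Let $\cE_1,\dots,\cE_N$ be smoothness classes, and let $\rho_i\le r_{\cE_i}(a,x_\beta)$ lie in $N$ distinct intervals $I_k$. If $N\ge\alpha e^a/(6a^2)$, then the radii $(1-\eps)\rho_i$ are not attainable.
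\end{proposition}
\begin{proof}
Put $b=x_\beta$ and $x=a+b$, and suppose that $\Phi$ attains these radii. The sets $W$ belonging to two radii are disjoint if the ratio of the squared radii is at least $32x(1+x)/\delta$. So we can select $n\ge N/O(\log x)$ of the radii with pairwise disjoint sets $W$. For large $x$ we have $n\ge\alpha e^a/x^3$. Let $Q_1,\dots,Q_n$ and $\Lambda_1,\dots,\Lambda_n$ be given by Lemma~\ref{lem:Q}. Then $Q_i(\Phi=1)\ge1-\beta-o(1)$.

If $a\le\delta^2x$, then $Q_i(\Phi=1)\le\alpha$. Otherwise put $U=e^{a-\delta^2x/2}$ and $\bar\Lambda=n^{-1}\sum_i\Lambda_i\mathbf 1_{\{\Lambda_i\le U\}}$. The summands are independent under $P_0$, so $\E_0\bar\Lambda\le1$ and $\Var_0\bar\Lambda\le U/n$. By the Cauchy--Schwarz inequality,
\[
\frac1n\sum_iQ_i(\Phi=1)\le\E_0[\Phi\bar\Lambda]+o(1)\le\alpha+\sqrt{\alpha U/n}+o(1)=\alpha+o(1).
\]
In both cases $1-\beta\le\alpha+o(1)$, which is impossible for large $x$.
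\end{proof}

\subsection{The minimax radius}

\begin{thm}\label{thm:single}
For each $\eps\in(0,1)$ there are constants $x_0$ and $C$, depending on $\eps$ only, such that the following holds for all $T$, all $\sigma$ and all smoothness classes $\cE$. If $\alpha+\beta\le1-\eps$, then
\[
\kappa^{-1}\,r_\cE(x_\alpha,x_\beta)\le\rho(\alpha,\beta,\cE)\le\kappa\,r_\cE(x_\alpha,x_\beta),
\]
where $\kappa=1+\eps$ if $x_\alpha+x_\beta\ge x_0$, and $\kappa=C$ otherwise.

For source sets, $\rho(\alpha,\beta,\cE_\varphi)\le r_{\cE_\varphi}(x_\alpha,x_\beta)$ holds for all $\alpha,\beta$, and every larger radius is attained by a single test \eqref{eq:test} of finite rank.
\end{thm}
\begin{proof}
Let $x_0$ be large enough for Proposition~\ref{pro:upper} with $\eps$ and for Proposition~\ref{pro:lower} with $\eps/2$. Note that $1-\eps/2\ge1/(1+\eps)$. If $x_\alpha+x_\beta\ge x_0$, apply the first proposition with $a=x_\alpha$, and the second with $a=x_\alpha+1$ and $N=1$.

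Otherwise $\log4\le x_\alpha+x_\beta<x_0$. The upper bound follows from Proposition~\ref{pro:upper} with $a=x_\alpha+x_0$, together with \eqref{eq:shift}. For the lower bound we use the classical random signs. Let $f\in\cE$ have $|v(f)|_{x_\alpha,x_\beta}\le1$. Lemma~\ref{lem:norm}(ii) with $d=v(f)$ gives $\|v(f)\|_2\le16x_0$. So $g=\sqrt{\eps/(16x_0)}\,f$ has $\|v(g)\|_2\le\eps$. Giving independent random signs to the coefficients of $g$ produces a mixture whose $\chi^2$-distance from $P_0$ is
\[
\prod_j\cosh v_j(g)-1\le e^{\eps^2/2}-1\le\eps^2 .
\]
The total variation distance is then at most $\eps/2<1-\alpha-\beta$. Hence no radius $\rho\le\|g\|$ is attainable.

Finally, let $\rho>r_{\cE_\varphi}(x_\alpha,x_\beta)$. The set $\{v(f):f\in\cE_\varphi,\ \|f\|\ge\rho\}$ is convex, and it is compact because $\cE_\varphi$ is. So Lemmas~\ref{lem:convex} and~\ref{lem:chernoff} apply.
\end{proof}

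\begin{xmpl}[the bound \eqref{eq:MM} can have the wrong order]
Let $s_j^2=1/(j\log^2(j+1))$ and $\varphi(t)=t^\mu$, and fix $\alpha+\beta<1$. Here $T$ is Hilbert--Schmidt and $\mathcal N(\tau)\asymp1/(\tau\log(1/\tau))$. Theorem~\ref{thm:single} and Lemma~\ref{lem:order} give, as $\sigma\to0$,
\[
\rho^2(\alpha,\beta,\cE_\varphi)\asymp\Big(\frac{\sigma^2}{\log(1/\sigma)}\Big)^{\frac{4\mu}{4\mu+3}},\qquad\text{whereas}\qquad
\varphi^2(\tau_*)\asymp\Big(\frac{\sigma^2}{\sqrt{\log(1/\sigma)}}\Big)^{\frac{4\mu}{4\mu+3}} .
\]
\end{xmpl}

\subsection{Discussion}
For fixed levels, the order in Lemma~\ref{lem:order} is essentially the one found in \cite{LLM}. Theorem~\ref{thm:single} adds the dependence on both levels and the leading constant, uniformly over operators and classes.

The condition $x_\alpha+x_\beta\ge x_0$ cannot be dropped from the sharp statement. For $\cE=\operatorname{span}\{u_1\}$ and $\alpha=\beta=0.05$, the two-sided Gaussian test attains the radius $3.61\sqrt{c_1}$, while Lemma~\ref{lem:norm}(i) gives $r_\cE(x_\alpha,x_\beta)\ge4.89\sqrt{c_1}$. For fixed levels and a single class we therefore claim only the order. We also point out that the sharp tests, unlike those of Proposition~\ref{pro:reg}, use the singular system of $T$.

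\section{Relating detection to the modulus of continuity}\label{sec:modulus}

The best possible accuracy under deterministic noise is governed by
\[
\omega_\cE(\nu)=\sup\{\|f\|:\ f\in\cE,\ \|Tf\|\le\nu\}.
\]
For severely ill-posed problems this quantity also gives the benchmark radius.

\begin{proposition}\label{pro:modulus}
Suppose that $s_{j+1}\le\gamma s_j$ for all $j$ and some $\gamma<1$. Then, uniformly over $\sigma$ and smoothness classes,
\[
r_\cE(a,b)=(1+o(1))\,\omega_\cE\big(\sigma(\sqrt{2a}+\sqrt{2b})\big)\qquad\text{as }x=a+b\to\infty .
\]
\end{proposition}
\begin{proof}
Since $\|v(f)\|_1=\|Tf\|^2/\sigma^2$, the lower bound follows from Lemma~\ref{lem:norm}(i). Conversely, let $f\in\cE$ have $|v(f)|_{a,b}\le1$ and $\rho=\|f\|>0$. Delete the coefficients with $V_j\le\rho^2/x^2$. By Lemma~\ref{lem:norm}(ii) this loses energy at most $16\rho^2/x$.

The indices with $c_j\ge\rho^2$ contribute at most one to $\|v\|_1$. The others lie in $S=\{j:V_j>\rho^2/x^2,\ c_j<\rho^2\}$. Since $c_j\le\gamma^2c_{j+1}$ and $V_j\le c_j/\sqrt{1-\gamma^4}$, we have $|S|=O(\log x)$. Take $z=(1-1/x)\mathbf 1_S$ in the definition of the norm. By \eqref{eq:psi}, $\psi_\lambda(z_j)\le(\log x)/(1-\lambda)$. Optimizing over $\lambda$ gives
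\[
(1-1/x)\sum_{j\in S}v_j\le\big(\sqrt{2a+|S|\log x}+\sqrt{2b}\big)^2=(1+o(1))(\sqrt{2a}+\sqrt{2b})^2 .
\]
Shrinking the truncated signal by a factor $1-o(1)$ completes the proof.
\end{proof}

\section{Adaptation to a family of smoothness classes}\label{sec:adapt}

\subsection{A general criterion}
Let $(\cE_i)$ be a non-empty family of smoothness classes, of any cardinality. Given radii $\rho_i\in(0,\infty)$ and \emph{prices} $a_i\ge0$, put
\[
\Sigma=\sum_{k\in\mathbb Z}\sup\{e^{-a_i}:\ \rho_i\in I_k\},\qquad\sup\emptyset=0 .
\]

\begin{thm}\label{thm:main}
For each $\eps\in(0,1)$ there are constants $x_0$ and $C$, depending on $\eps$ only, such that the following holds for all $T$, all $\sigma$ and all such families. Let $\alpha+\beta\le1-\eps$. Put $\kappa=1+\eps$ if $\max\{x_\alpha,\inf_ia_i\}+x_\beta\ge x_0$, and $\kappa=C$ otherwise.
\begin{enumerate}
\item[(i)] If $\rho_i\ge r_{\cE_i}(a_i,x_\beta)$ for all $i$ and $\Sigma\le\alpha$, then $(\kappa\rho_i)$ is attainable.
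\item[(ii)] If $\rho_i\le r_{\cE_i}(a_i,x_\beta)$ for all $i$ and $\Sigma\ge\alpha$, then $(\rho_i/\kappa)$ is not attainable.
\end{enumerate}
\end{thm}
\begin{proof}
Take $x_0$ as in the proof of Theorem~\ref{thm:single}. Put $a_0=\max\{x_\alpha,\inf_ia_i\}$. For the intervals $I_k$ which contain a radius, put $a^{(k)}=\inf\{a_i:\rho_i\in I_k\}$. Thus $\Sigma=\sum_ke^{-a^{(k)}}$.

(i) From $\Sigma\le\alpha$ we get $a^{(k)}\ge a_0$. Let $a_0+x_\beta\ge x_0$. For each $k$ take the test of Proposition~\ref{pro:upper} with $(a,b)=(a^{(k)},x_\beta)$, and reject if one of these tests does. The level is at most $\Sigma$. The power is as required, since $\rho_i\ge r_{\cE_i}(a^{(k)},x_\beta)$ for $\rho_i\in I_k$.

If $a_0+x_\beta<x_0$, replace $a_i$ by $a_i+x_0$ and $\rho_i$ by $2^n\rho_i$, where $2^n\ge C_{x_0}$ in \eqref{eq:shift}. This does not increase $\Sigma$, and the previous case applies.

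(ii) Let $a_0+x_\beta\ge x_0$. Denote by $N(a)$ the number of intervals $I_k$ containing some $\rho_i$ with $a_i\le a$. We claim that
\[
N(a)\ge\alpha e^a/(6a^2)\qquad\text{for some }a\ge a_0+1 .
\]
If $\inf_ia_i\le x_\alpha$, take $a=x_\alpha+1$, for which $N(a)\ge1$. Otherwise $a^{(k)}\ge a_0$ for all $k$. If the claim failed, then
\[
\Sigma\le\sum_{n\ge1}N(a_0+n)\,e^{-(a_0+n-1)}\le\alpha\,\frac e6\sum_{n\ge1}\frac1{n^2}<\alpha ,
\]
contrary to the assumption. So the claim holds, and Proposition~\ref{pro:lower}, with $\eps/2$, applies to a finite subfamily.

If $a_0+x_\beta<x_0$, then $a_i\le x_0$ for some $i$. By \eqref{eq:shift}, $\rho_i\le C_{x_0}r_{\cE_i}(x_\alpha,x_\beta)$. For large $C$, Theorem~\ref{thm:single} shows that $\rho_i/C$ is not attainable even for the single class $\cE_i$.
\end{proof}

\begin{remark}
The theorem decides every family of radii, up to the factor $\kappa$. Indeed, given $(\rho_i)$, put $a_i=\inf\{a\ge0:r_{\cE_i}(a,x_\beta)\ge\rho_i\}$. If $a_i=\infty$, then $\cE_i$ contains no signal of norm larger than $\rho_i$, and the index may be discarded. If $0<a_i<\infty$, then $r_{\cE_i}(a_i,x_\beta)=\rho_i$, by \eqref{eq:cont}. If some $a_i$ vanishes, then $\Sigma\ge1$ and (ii) applies.
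\end{remark}

When all classes pay the same price, the criterion reduces to counting scales.

\begin{corollary}\label{cor:uniform}
Fix $\alpha+\beta<1$, and let $a=a(\sigma)\to\infty$ as $\sigma\to0$. Suppose that the radii $\rho_i=r_{\cE_i}(a,0)$ are positive and finite and occupy $M$ intervals $I_k$, with $\log M\sim a$. Then they are \emph{sharp adaptive radii}: for each $\eps\in(0,1)$ and all small $\sigma$, the radii $(1+\eps)\rho_i$ are attainable and the radii $(1-\eps)\rho_i$ are not.
\end{corollary}
\begin{proof}
Fix a small $\eta>0$ and put $\rho_i^\pm=r_{\cE_i}((1\pm\eta)a,x_\beta)$. By \eqref{eq:cont}, $\rho_i^\pm=(1+O(\sqrt\eta))\rho_i$ for small $\sigma$, uniformly in $i$. So these radii occupy between $M/3$ and $3M$ intervals. With the prices $(1\pm\eta)a$, the sum $\Sigma$ tends to $0$ for the upper sign and to $\infty$ for the lower sign. Apply Theorem~\ref{thm:main} with $\eta$ in place of $\eps$.
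\end{proof}

\subsection{Application to two scales of problems}
In both examples $\alpha+\beta<1$ are fixed and $a=\log\log(1/\sigma)$. The orders of the radii are known from \cite{ISS}, and we determine the constants.

\begin{xmpl}[severely ill-posed problem]
Let $s_j=e^{-\gamma j}$ and $\varphi_\mu(t)=t^\mu$, with $0<\mu_1\le\mu\le\mu_2$ and $\mu_1<\mu_2$. These are classes of analytic type. Lemma~\ref{lem:order} gives $r_{\cE_{\varphi_\mu}}(a,0)\asymp(\sigma\sqrt a)^{2\mu/(2\mu+1)}$, uniformly in $\mu$. Hence $M\asymp\log(1/\sigma)$. By Corollary~\ref{cor:uniform} and Proposition~\ref{pro:modulus}, the sharp adaptive radii are
\[
\omega_{\cE_{\varphi_\mu}}\Big(\sigma\sqrt{2\log\log(1/\sigma)}\Big).
\]
\end{xmpl}

\begin{xmpl}[moderately ill-posed problem]
Let $s_j=j^{-t}$ with $t\ge0$, and put $p=4t+1$. Consider the classes $\{f:\sum_jj^{2s}f_j^2\le L^2\}$, where $s$ and $L$ range over compact intervals in $(0,\infty)$, the first of positive length. Put
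\[
m^{p+4s}=\frac{(p+2s)(p+4s)L^4}{2p\,a\,\sigma^4},\qquad d_j=c_j\big(1-(j/m)^{2s}\big)_+,\qquad z=\frac{2\sqrt a\,d}{\|d\|_2}.
\]
All of the following relations are uniform in $s$ and $L$. Riemann sums give $\|z\|_\infty\to0$ and $2\sqrt a\,\|d\|_2\sim(4s/p)L^2m^{-2s}$. For the signal $f$ with $v(f)=z$ they give
\[
\sum_jj^{2s}f_j^2\sim L^2,\qquad\|f\|^2\sim(1+4s/p)L^2m^{-2s}.
\]
This signal has $|v(f)|_{a,0}\le1$, by Lemma~\ref{lem:norm}(i).

Conversely, $\inf_\lambda\Gamma_{a,0}(\lambda,z)\sim4a$. So every $f$ in the class with $|v(f)|_{a,0}\le1$ satisfies
\[
\|f\|^2\le\sum_jd_jv_j(f)+L^2m^{-2s}\le(2+o(1))\sqrt a\,\|d\|_2+L^2m^{-2s}.
\]
Thus $r^2(a,0)\sim(1+4s/p)L^2m^{-2s}$, and again $M\asymp\log(1/\sigma)$. The sharp adaptive radii are therefore given by
\[
\rho_{s,L}^2=\Big(1+\frac{4s}p\Big)L^2\left(\frac{2p\,\sigma^4\log\log(1/\sigma)}{(p+2s)(p+4s)L^4}\right)^{2s/(p+4s)} .
\]
For $t=0$ this is the constant of \cite[Ch.~7]{IS}. As Ji and Nussbaum \cite{JiN} point out, the test given there depends on $L$, whereas ours adapts to $s$ and $L$ together. We do not address their finer question about the limit of the second kind error at the boundary.
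\end{xmpl}

\appendix
\section{Properties of the detection norm}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
(i) Put $m=\sqrt a+\sqrt b$. We have $a/(1-\lambda)+b/\lambda\ge m^2$, so \eqref{eq:psi} gives
\[
\Gamma_{a,b}(\lambda,z)\ge2m^2+\|z\|_2^2/2\ge\max\{2m^2,\,2m\|z\|_2\}.
\]
It remains to use $\sum z_jv_j\le\min\{\|v\|_1,\|z\|_2\|v\|_2\}$.

(ii) By truncation we may assume that $d\neq0$ is finitely supported. Take $z=\mu d$ with $\mu=\min\{2\sqrt x/\|d\|_2,\,1/(2\|d\|_\infty)\}$. Then $\Gamma_{a,b}(1/2,z)\le8x$ by \eqref{eq:psi}, and so $\sum d_jv_j\le(8x/\mu)|v|_{a,b}$.

(iii) Given $\lambda$, let $\lambda'$ be the nearest point of $[t,1-t]$. Then $\lambda'\ge(1-t)\lambda$ and $1-\lambda'\ge(1-t)(1-\lambda)$. Also $\psi_{\lambda'}\le\psi_\lambda/(1-t)$. This follows from monotonicity if $\lambda'\le\lambda$, and from \eqref{eq:psi} if $\lambda'=t>\lambda$. Since $\Gamma_{a,b}\ge2x$, we obtain
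\[
\Gamma_{a+t^2x,\,b+t^2x}(\lambda',z)\le\frac{\Gamma_{a,b}(\lambda,z)}{1-t}+4tx\le(1+4t)\,\Gamma_{a,b}(\lambda,z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
For $p,q>0$ put $S=1/p+1/q$. Let $\mathcal D$ be the set of triples $(U,p,q)$ in which $U\ge0$ is finitely supported and $SU_j<1$ for all $j$. This set is convex, since $1/S$ is concave. With $\lambda=1/(qS)$ and $z=SU$ we have
\[
\tilde\Gamma(U,p,q):=\frac{\Gamma_{a,b}(\lambda,z)}S=2ap+2bq+\sum_j\sum_{n\ge2}\frac{U_j^n}n\sum_{l=0}^{n-2}S^{n-1-l}q^{-l}.
\]
The triple sum is a non-negative combination of terms $U_j^n/\bar m^{\,n-1}$, where $\bar m$ is a weighted geometric mean of $p$ and $q$. The function $(u,\bar m)\mapsto u^n/\bar m^{\,n-1}$ is convex and decreases in $\bar m$, and $\bar m$ is concave. Hence $\tilde\Gamma$ is convex on $\mathcal D$.

By assumption, for each $v\in\mathcal V$ some point of $\mathcal D$ makes $\sum U_jv_j-\tilde\Gamma(U,p,q)$ positive. By compactness, finitely many points suffice for all of $\mathcal V$. By the minimax theorem, a convex combination of the corresponding affine functions of $v$ is positive on $\mathcal V$. Since $\tilde\Gamma$ is convex, the same convex combination of the points gives the required $\lambda$ and $z$.
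\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
For $\lambda\in[0,1]$ let $z_j\in[0,1)$ be the unique solution of
\[
v_j=\frac{z_j}{(1-z_j)(1-\lambda z_j)} .
\]
It depends continuously on $\lambda$. Put $p_j=1-\lambda z_j$ and $\eta_j=p_j\theta_j$. Then $q_j=(1-\lambda z_j)/(1-z_j)\ge1$. For $0<\lambda<1$, using $z_j^2/(1-z_j)=z_jv_j(1-\lambda z_j)$, we find
\[
\frac{h(q_j)}{1-\lambda}+\frac{(\theta_j-\eta_j)^2+h(p_j)}\lambda
=\frac{z_j^2}{1-z_j}+\lambda z_j^2v_j-\psi_\lambda(z_j)=z_jv_j-\psi_\lambda(z_j).
\]
Let $A(\lambda)$ and $B(\lambda)$ be the left-hand sides of the two asserted inequalities. Summing over $j$ and using $|v|_{a,b}\le1$ gives
\[
\frac{A(\lambda)}{1-\lambda}+\frac{B(\lambda)}\lambda\le\frac a{1-\lambda}+\frac b\lambda,\qquad0<\lambda<1 .
\]
Moreover $A(1)=0$ and $B(0)=0$. So the closed sets $\{A\le a\}$ and $\{B\le b\}$ are non-empty and cover $[0,1]$. By connectedness they have a common point.
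\end{proof}

\end{document}
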